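\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\vol{\operatorname{vol}}

\begin{document}

\title[Asymptotically maximal hypersurfaces]{A short construction of
asymptotically maximal hypersurfaces in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total $\ZZ_2$ Betti number of the real part of a real algebraic
variety is at most that of its complex part. By a theorem of Bertrand,
this bound is asymptotically sharp for hypersurfaces whose Newton
polytopes are the multiples of a given polytope. We give a short proof
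which uses no triangulation and no patchworking theorem. The same
construction gives the corresponding result for complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

Harnack's bound on the number of components of a real plane curve is
attained in every degree. In higher dimensions its place is taken by
the Smith-Thom inequality $b_*(\RR X)\le b_*(X)$. Here $X$ is a real
projective variety, identified with its set of complex points, $\RR X$
is its real part, and $b_*$ is the sum of the Betti numbers with
coefficients in $\ZZ_2$. One calls $X$ {\it maximal} if equality holds,
and a sequence of varieties {\it asymptotically maximal} if the ratio
of the two sides tends to~$1$.

Itenberg and Viro \cite{IV} constructed asymptotically maximal
hypersurfaces in projective spaces. Let now $\Delta\subset\RR^d$ be a
convex polytope of dimension $d\ge1$ with integer vertices, and
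$X_\Delta$ its toric variety, which may be singular. Bertrand
\cite{Ber} showed that a maximal hypersurface with Newton polytope
$\Delta$ need not exist, but that the asymptotic statement survives.

\begin{theorem}[B. Bertrand]\label{hyp}
Every such $\Delta$ admits real hypersurfaces
$Z_\lambda\subset X_\Delta$ with Newton polytopes $\lambda\Delta$,
$\lambda=1,2,\dots$, which form an asymptotically maximal sequence.
\end{theorem}

The proof in \cite{Ber} has three main ingredients. The
Knudsen-Mumford theorem gives a convex primitive triangulation of some
multiple $l\Delta$. The Itenberg-Viro triangulation, with its signs and
its three inductively defined families of cycles, is inserted in the
dilated simplices. Viro's patchworking theorem then produces
hypersurfaces with Newton polytopes $\lambda l\Delta$.

We prove Theorem~\ref{hyp} without any of these, and for all multiples
of $\Delta$ at once. To a pair of real polynomials we attach a number
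$\beta(g,h)$, defined by signs and intersection numbers, such that
$\beta(f)=\beta(f,1)$ is, up to a constant, a lower bound for the total
Betti number of $\{f=0\}$. Cartesian products of chains give two
inequalities:
$$
\beta\bigl(g(x),h(y)\bigr)\ge\beta(g)\beta(h),\qquad
\beta\bigl(p(z)g(x)+q(z)h(x)\bigr)\ge(m-2)\,\beta(g,h),
$$
where $p$ and $q$ are the even and odd parts of
$\sum_{j=0}^m t^{j^2}z^j$ and $t>0$ is small. The only other tool is an
explicit formula which repeats given polynomials along a rectangular
grid. It serves three times: in an induction on the dimension for
cubes, in the passage from cubes to $\Delta$, and in the following
generalization, which is proved in \cite{Ber} for multiples of
$l\Delta$.

\begin{theorem}\label{ci}
Let $1\le k\le d$. To all positive integers
$\lambda_1,\dots,\lambda_k$ one can assign a complete intersection
$Y\subset X_\Delta$ of real hypersurfaces with Newton polytopes
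$\lambda_1\Delta,\dots,\lambda_k\Delta$ in such a way that
$b_*(\RR Y)/b_*(Y)\to1$ as $\min_j\lambda_j\to\infty$.
\end{theorem}

Several underlying ideas come from earlier work. Building a hypersurface
layer by layer, and detecting its cycles by linking numbers, is the plan
of \cite{IV}. The closest construction to ours is that of Arnal
\cite{Arn}, who turned this plan into a recursion for projective
hypersurfaces with arbitrary lower-dimensional ingredients. It uses a
triangulation and the patchworking theorem, and treats suspensions and
joins separately. Here the passage to cubes and to pairs of polynomials
replaces these steps by the single formula~(\ref{hat}) and the grid.
Weighting monomials by powers of a small parameter is Viro's idea
\cite{Vir}, extended to systems of equations by Sturmfels \cite{Stu};
we need only the fact that the lowest power dominates. Reaching all
large degrees from one nearly optimal polynomial is an argument used by
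Bihan \cite{Bih} in projective space.

\medskip
{\bf Organization of the material.} Section~\ref{prelim} collects
standard facts on intersection numbers and on the Betti numbers of the
complex part. Theorem~\ref{hyp} is proved in Section~\ref{sechyp} and
Theorem~\ref{ci} in Section~\ref{secci}.

\section{Preliminaries}\label{prelim}

\subsection{Toric varieties}
Polynomials may have negative exponents, and $\vol$ is the volume for
which a fundamental cell of the lattice has volume $1$. The variety
$X_\Delta$ is a disjoint union of tori
$O_\Gamma\cong(\CC^*)^{\dim\Gamma}$, one for each face $\Gamma$ of
$\Delta$ (see \cite{Ful}). The hypersurface defined by a polynomial
with Newton polytope $\lambda\Delta$ is the closure of its zero set in
$O_\Delta$. It meets $O_\Gamma$ in the zero set of the truncation of the
polynomial to $\lambda\Gamma$. We put $T^n=(\RR^*)^n$. Thus $T^0$ is a
point, $b_*(T^n)=2^n$, and $T^d$ is open in $\RR X_\Delta$.

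\subsection{Intersection numbers}
Homology has coefficients in $\ZZ_2$. Chains in $T^n$ are compact,
semialgebraic and taken mod $2$, and we use the same letter for a chain
and its support. If $\partial A\cap B=A\cap\partial B=\emptyset$, the
intersection number $A\cdot B\in\ZZ_2$ is defined; it is zero unless
the dimensions are complementary. We use the usual rules (see
\cite[VII.4 and VIII.13]{Dol})
$$
(A\times A')\cdot(B\times B')=(A\cdot B)(A'\cdot B'),\qquad
\partial A\cdot B=A\cdot\partial B,
$$
each of which holds when its right-hand side is defined. Two lists of
chains $A_1,\dots,A_r$ and $B_1,\dots,B_r$, of any dimensions, are
{\it dual} if the matrix $(A_i\cdot B_j)$ is defined and invertible.

\begin{definition}
A {\it linked collection} of size $r$ for a closed set $W\subset T^n$
consists of cycles $c_1,\dots,c_r$ in $W$ and a dual list of chains
$C_1,\dots,C_r$ in $T^n$ whose boundaries avoid $W$.
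\end{definition}

Let $Y\subset X_\Delta$ be a real subvariety. A linked collection of
size $r$ for $\RR Y\cap T^d$ gives
\begin{equation}\label{lower}
b_*(\RR Y)\ge r.
\end{equation}
Indeed, $C_j$ is compact and lies in the open submanifold $T^d$, so by
excision the intersection with $C_j$ is a linear form on
$H_*(\RR X_\Delta\setminus\partial C_j)$, hence on $H_*(\RR Y)$. These
forms show that the classes of the $c_i$ are independent.

\subsection{Betti numbers of the complex part}
For positive integers $\lambda_1,\dots,\lambda_k$ put
$$
s_e=\sum_{\substack{i_1+\dots+i_k=e\\ i_1,\dots,i_k\ge1}}
\lambda_1^{i_1}\cdots\lambda_k^{i_k}.
$$
For $k=1$ and $e\ge1$ this is $\lambda_1^e$. Let $\Gamma$ be an
$e$-dimensional lattice polytope, and let $U\subset(\CC^*)^e$ be
defined by $k$ polynomials with Newton polytopes
$\lambda_1\Gamma,\dots,\lambda_k\Gamma$. For coefficients in a nonempty
Zariski open set, $U$ is empty if $e<k$, and otherwise the following
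classical statements hold:
\begin{itemize}
\item $U$ is a smooth complete intersection of dimension $e-k$, and
$|\chi(U)|=e!\vol(\Gamma)\,s_e$ (Khovanskii \cite{Kh1,Kh2});
\item $b_i(U)=0$ for $i>e-k$ (Andreotti and Frankel \cite{AF}), and
$b_i(U)=\binom ei$ for $i<e-k$ (the Lefschetz theorem in the torus, see
\cite{Oka}).
\end{itemize}
In particular $b_*(U)\le e!\vol(\Gamma)\,s_e+2^{e+1}$.

Call $(P_1,\dots,P_k)$ {\it generic} if $P_j$ has Newton polytope
$\lambda_j\Delta$ and, for each face $\Gamma$ of $\Delta$, the
truncations lie in this open set. Generic real tuples are dense among
the real tuples with exponents in
$\lambda_1\Delta,\dots,\lambda_k\Delta$.

\begin{lemma}\label{upper}
For $k\le d$, a generic tuple defines a complete intersection
$Y\subset X_\Delta$ with $b_*(Y)\le(1+o(1))\,d!\vol(\Delta)\,s_d$ as
$\min_j\lambda_j\to\infty$.
\end{lemma}

\begin{proof}
Each $Y\cap O_\Gamma$ is empty or smooth of codimension $k$ in
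$O_\Gamma$. The exact sequences of cohomology with compact supports and
Poincar\'e duality give $b_*(Y)\le\sum_\Gamma b_*(Y\cap O_\Gamma)$. The
proper faces contribute $o(s_d)$, because $\lambda_1s_e\le s_d$ for
$e<d$.
\end{proof}

\section{Asymptotically maximal hypersurfaces}\label{sechyp}

\subsection{Auxiliary statements}
From now on polynomials are real and are viewed as functions on $T^n$.

\begin{definition}
A {\it $(g,h)$-system} of size $r$ consists of dual lists of chains
$A_1,\dots,A_r$ and $B_1,\dots,B_r$ in $T^n$ such that, for all $i$,
$$
h>0\text{ on }A_i,\qquad g>0\text{ on }\partial A_i,\qquad
g<0\text{ on }B_i,\qquad h<0\text{ on }\partial B_i.
$$
Let $\ell(g,h)$ be the largest size of a $(g,h)$-system, and put
$$
\beta(g,h)=\ell(g,h)+\ell(g,-h)+\ell(-g,h)+\ell(-g,-h),\qquad
\beta(f)=\beta(f,1).
$$
\end{definition}

The sign conditions ensure that $A_i\cdot B_j$ is defined. The size is
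bounded, since the $B_j$ are independent in the homology of the
semialgebraic pair $(\{g<0\},\{g<0,\,h<0\})$. We record three immediate
properties.
\begin{itemize}
\item A system remains a system when $g$ and $h$ are slightly perturbed
or multiplied by positive functions. The union of $(g,h)$-systems lying
in disjoint sets is a $(g,h)$-system.
\item Exchanging the two lists gives $\ell(g,h)=\ell(-h,-g)$, so
$\beta(g,h)=\beta(h,g)$.
\item An $(f,1)$-system consists of chains $A_i$ with boundary in
$\{f>0\}$ and dual {\it cycles} $B_i$ in $\{f<0\}$. As
$\ell(\pm f,-1)=0$, we have $\beta(f)=\ell(f,1)+\ell(-f,1)$. On the
point $T^0$ we get $\beta(1)=\ell(-1,1)=1$.
\end{itemize}

\begin{lemma}\label{linked}
The set $\{f=0\}\subset T^n$ has a linked collection of size at least
$\beta(f)-2^n$.
\end{lemma}

\begin{proof}
Take an $(f,1)$-system and a $(-f,1)$-system of the largest sizes, and
list them together as $A_i,B_i$, $1\le i\le\beta(f)$. Let $A_i'$ be the
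closure of $A_i\cap\{f<0\}$ for the first system, and of
$A_i\cap\{f>0\}$ for the second. Then $c_i=\partial A_i'$ lies in
$\{f=0\}$. The matrix $(A_i'\cdot B_j)$ is invertible, being block
diagonal with the matrices of the two systems as blocks. In the span of
the $B_j$, the cycles which bound in $T^n$ form a graded subspace of
dimension $r\ge\beta(f)-2^n$. Let $\partial C_1,\dots,\partial C_r$ be
a basis of it. The matrix $(c_i\cdot C_j)=(A'_i\cdot\partial C_j)$ has
rank $r$, and we keep $r$ independent rows.
\end{proof}

\begin{lemma}\label{product}
If $x$ and $y$ are disjoint, possibly empty, sets of variables, then
$\beta\bigl(g(x),h(y)\bigr)\ge\beta(g)\beta(h)$, where each factor on
the right is computed in the torus of its own variables.
\end{lemma}

\begin{proof}
Let $(A_i,B_i)$ be a $(g,1)$-system and $(A'_j,B'_j)$ a
$(-h,1)$-system. Since $B_i$ and $B'_j$ are cycles, the chains
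$A_i\times B'_j$ and $B_i\times A'_j$ satisfy the sign conditions for
$(g,h)$. Their intersection matrix is a tensor product of two
invertible matrices. Hence $\ell(g,h)\ge\ell(g,1)\,\ell(-h,1)$. Sum
over the four pairs $(\pm g,\pm h)$.
\end{proof}

The next lemma raises the dimension.

\begin{lemma}\label{raise}
Let $g,h$ be polynomials on $T^n$ and $m\ge2$. Put $g_j=g$ for even $j$
and $g_j=h$ for odd $j$. For small $t>0$, the polynomial
$$
f(x,z)=\sum_{j=0}^m t^{j^2}z^jg_j(x)
$$
on $T^{n+1}$ satisfies $\beta(f)\ge(m-2)\,\beta(g,h)$.
\end{lemma}

\begin{proof}
Put $z_j=t^{-2j}$, so that $0<z_0<\dots<z_m$. We use two facts on the
sign of $f$.
\begin{enumerate}
\item[(a)] If $z>0$ and $g(x)$, $h(x)$ have the same sign, then
$f(x,z)$ has this sign.
\item[(b)] On a given compact set where $g_j\ne0$, the function
$f(\cdot,z_j)$ has the sign of $g_j$ for small $t$. Indeed,
$t^{j^2}f(\cdot,z_j)=\sum_i t^{(i-j)^2}g_i$ tends to $g_j$.
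\end{enumerate}
For each $j=1,\dots,m-2$ choose a largest $(g_j,g_{j+1})$-system. For
$A$ in its first list and $B$ in its second list, put
\begin{equation}\label{hat}
\widehat A=A\times[z_{j-1},z_{j+1}],\qquad
\widehat B=\partial\bigl(B\times[z_j,z_{j+2}]\bigr).
\end{equation}
By (a), $f>0$ on $\partial A\times[z_{j-1},z_{j+1}]$ and $f<0$ on
$\partial B\times[z_j,z_{j+2}]$. By (b), $f>0$ on
$A\times\{z_{j-1},z_{j+1}\}$ and $f<0$ on $B\times\{z_j,z_{j+2}\}$. So
$f>0$ on $\partial\widehat A$, and $f<0$ on the cycle $\widehat B$.

If $A$ and $B$ come from the same index $j$, the only part of
$\widehat B$ which can meet $\widehat A$ is $B\times\{z_j\}$, and
$\widehat A\cdot\widehat B=A\cdot B$. If $A$ comes from $j$ and $B$
from a larger index, then $\widehat A\cap\widehat B$ lies in
$A\times\{z_{j+1}\}$, where $f>0$, so it is empty. The intersection
matrix is therefore block triangular with invertible diagonal blocks.
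We have obtained an $(f,1)$-system of size $\sum_j\ell(g_j,g_{j+1})$ in
$\{z>0\}$.

Replacing $(g,h)$ by $(g,-h)$ turns $f(x,z)$ into $f(x,-z)$, and so
gives an $(f,1)$-system in $\{z<0\}$. In the same way $(-g,-h)$ and
$(-g,h)$ give $(-f,1)$-systems in $\{z>0\}$ and $\{z<0\}$. The four
sizes add up to $\sum_j\beta(g_j,g_{j+1})=(m-2)\,\beta(g,h)$.
\end{proof}

\subsection{Repeating polynomials along a grid}
Let $N$ be a positive even integer. An {\it $N$-model} in $n$ variables
is a polynomial with exponents in $\{1,\dots,N-1\}^n$. Fix $N$-models
$f_0=1,f_1,\dots,f_d$, where $f_n$ has $n$ variables. For
$S\subset\{1,\dots,d\}$ write $f_S=f_{|S|}((x_i)_{i\in S})$. Fix also
any $k\ge1$. A {\it type} is an ordered partition $(S_1,\dots,S_k)$ of
$\{1,\dots,d\}$ into possibly empty sets. For $u\in\RR^d$ and $t>0$
write $t^{-u}x=(t^{-u_1}x_1,\dots,t^{-u_d}x_d)$.

\begin{lemma}\label{grid}
For all positive integers $\lambda_1,\dots,\lambda_k$ there are
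polynomials $P_{j,t}$ with exponents in $\lambda_j\Delta$
$(1\le j\le k$, $t>0)$ and finitely many points of $\RR^d$, called
{\rm sites}, each having a type, with the following properties.
\begin{enumerate}
\item As $\min_j\lambda_j\to\infty$, the number of sites of type
$(S_1,\dots,S_k)$ is equivalent to
$\vol(\Delta)\prod_j(\lambda_j/N)^{|S_j|}$.
\item For each site $u$ of type $(S_1,\dots,S_k)$ and each $j$, there
are $\gamma\in\RR$ and $r\in\ZZ^d$ such that, coefficient by
coefficient,
$$
t^{-\gamma}x^{-Nr}P_{j,t}(t^{-u}x)\longrightarrow f_{S_j}
\qquad(t\to0).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_{j,r}=N(r+\theta_j)/\lambda_j$ for $r\in\ZZ$, with
$\theta_j\in(0,1)$ chosen so that the $k$ progressions
$V_j=\{v_{j,r}\mid r\in\ZZ\}$ are disjoint. A site is a point
$u\in(V_1\cup\dots\cup V_k)^d$ such that
$\lambda_ju+[-N,N]^d\subset\lambda_j\Delta$ for all $j$. Its type is
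given by $S_j=\{i\mid u_i\in V_j\}$. The sites of one type are the
points of a rectangular grid, of step $N/\lambda_j$ in the directions
$i\in S_j$, which lie in $\Delta$ outside a boundary layer of width
tending to $0$. This proves (1).

Let $\varphi_j:\RR\to\RR$ be a convex function with slope $v_{j,r}$ on
$[Nr,Nr+N]$ for every $r$. The function $\varphi_j(a)-va$ is minimal
exactly on $[Nr,Nr+N]$ if $v=v_{j,r}$, and exactly at $Nr$ if
$v_{j,r-1}<v<v_{j,r}$. For $a\in\ZZ$ put $\nu_j(a)=\varphi_j(a)+\eta$
if $N$ divides $a$, and $\nu_j(a)=\varphi_j(a)$ otherwise. If $\eta>0$
is small, then for each of the finitely many coordinates $v$ of sites,
the set of integers minimizing $\nu_j(a)-va$ is
$$
I_j(v)=\begin{cases}
\{Nr+1,\dots,Nr+N-1\}&\text{if }v=v_{j,r},\\
\{Nr\}&\text{if }v_{j,r-1}<v<v_{j,r}.
\end{cases}
$$
In both cases $I_j(v)\subset\lambda_jv+[-N,N]$.

Define coefficients $c_a$, and then $P_{j,t}$, by
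$$
\sum_{a\in\ZZ^d}c_ax^a=\sum_{r\in\ZZ^d}\ \sum_{S\subset\{1,\dots,d\}}
x^{Nr}f_S,\qquad
P_{j,t}=\sum_{a\in\lambda_j\Delta\cap\ZZ^d}
c_a\,t^{\nu_j(a_1)+\dots+\nu_j(a_d)}x^a.
$$
An exponent $a$ can occur in only one term $x^{Nr}f_S$, namely that
with $r_i=\lfloor a_i/N\rfloor$ and $S=\{i\mid a_i\notin N\ZZ\}$. In
$P_{j,t}(t^{-u}x)$ the monomial $c_ax^a$ carries $t$ to the power
$\sum_i(\nu_j(a_i)-u_ia_i)$. If $u$ is a site, this power takes its
least value $\gamma$ exactly on the box
$I_j(u_1)\times\dots\times I_j(u_d)$, which lies in $\lambda_j\Delta$.
The sum of the $c_ax^a$ over this box is one term $x^{Nr}f_{S_j}$. This
proves (2).
\end{proof}

\begin{corollary}\label{sum}
Let $t$ be small. If $k=1$, then
$\beta(P_{1,t})\ge\sum_u\beta(f_d)$. If $k=2$, then
$\beta(P_{1,t},P_{2,t})\ge\sum_u\beta(f_{|S_1|})\beta(f_{|S_2|})$. The
sums run over the sites, and $(S_1,S_2)$ is the type of $u$.
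\end{corollary}

\begin{proof}
Let $k=2$. For each site $u$ and each choice of signs take a largest
$(\pm f_{S_1},\pm f_{S_2})$-system. The factors $t^{-\gamma}x^{-Nr}$ are
positive because $N$ is even. So, for small $t$, the map
$x\mapsto t^{-u}x$ takes this system to a
$(\pm P_{1,t},\pm P_{2,t})$-system. The images of a fixed compact
subset of $T^d$ under the maps of different sites are disjoint for
small $t$. Hence the sizes add, and Lemma~\ref{product} gives the
result. For $k=1$ do the same with $(\pm f_d,1)$-systems.
\end{proof}

\subsection{Asymptotic construction for cubes}

\begin{proposition}\label{cube}
Let $n\ge0$ and $0<\alpha<1$. For every large even $N$ there is an
$N$-model $f_n$ in $n$ variables with $\beta(f_n)\ge\alpha\,n!\,N^n$.
\end{proposition}

\begin{proof}
For $n=0$ take $f_0=1$. Assume the statement for all $n\le d$. Choose
$\alpha_1$ with $\sqrt\alpha<\alpha_1<1$, and fix $N$ and $N$-models
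$f_0=1,\dots,f_d$ with $\beta(f_n)\ge\alpha_1n!\,N^n$. Apply
Lemma~\ref{grid} and Corollary~\ref{sum} to the cube $[0,1]^d$, with
$k=2$ and $\lambda_1=\lambda_2=m$. We get polynomials $g,h$ with
exponents in $[0,m]^d$ such that, as $m\to\infty$,
$$
\beta(g,h)\ge(\alpha_1^2-o(1))\,m^d\sum_{S\subset\{1,\dots,d\}}
|S|!\,(d-|S|)!=(\alpha_1^2-o(1))\,(d+1)!\,m^d.
$$
(For $d=0$ simply take $g=h=1$.) Lemma~\ref{raise} now gives $f$ with
exponents in $[0,m]^{d+1}$ and
$\beta(f)\ge(\alpha_1^2-o(1))\,(d+1)!\,m^{d+1}$. For every large even
$m$, the polynomial $(x_1\cdots x_dz)^2f$ is thus an $(m+4)$-model with
$\beta\ge\alpha\,(d+1)!\,(m+4)^{d+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{hyp}}
Among the hypersurfaces defined by generic real polynomials with Newton
polytope $\lambda\Delta$, let $Z_\lambda$ be one with the largest
$b_*(\RR Z_\lambda)$. Fix $0<\alpha<1$, and fix $N$ and models given by
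Proposition~\ref{cube}. Lemma~\ref{grid} and Corollary~\ref{sum} with
$k=1$ give a polynomial $P$ with exponents in $\lambda\Delta$ and
$$
\beta(P)\ge(1-o(1))\vol(\Delta)\,(\lambda/N)^d\cdot\alpha\,d!\,N^d .
$$
A small perturbation makes $P$ generic and does not decrease
$\beta(P)$. By Lemma~\ref{linked} and (\ref{lower}),
$$
b_*(\RR Z_\lambda)\ge\beta(P)-2^d\ge
(\alpha-o(1))\,d!\vol(\Delta)\,\lambda^d .
$$
By Lemma~\ref{upper}, the lower limit of
$b_*(\RR Z_\lambda)/b_*(Z_\lambda)$ is at least $\alpha$. This holds
for all $\alpha<1$, and the ratio is at most $1$ by the Smith-Thom
inequality. \qed

\section{Asymptotically maximal complete intersections}\label{secci}

Near a site, the common zero set of the polynomials of Lemma~\ref{grid}
is close to a product of hypersurfaces, so no further construction is
needed.

\begin{proof}[Proof of Theorem~\ref{ci}]
Among the complete intersections defined by generic real tuples, let
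$Y$ be one with the largest $b_*(\RR Y)$. Fix $0<\alpha<1$. By
Proposition~\ref{cube} there are $N$ and $N$-models with
$\beta(f_n)-2^n\ge\alpha\,n!\,N^n$ for $1\le n\le d$. By Sard's
theorem, after adding to $f_n$ a suitable small multiple of
$x_1\cdots x_n$ we may assume that $0$ is a regular value of $f_n$ on
$T^n$. Lemma~\ref{linked} gives a linked collection of size at least
$\alpha\,n!\,N^n$ for $\{f_n=0\}$.

Apply Lemma~\ref{grid}, and consider a site $u$ whose type
$(S_1,\dots,S_k)$ has no empty part. The map
$F=(f_{S_1},\dots,f_{S_k}):T^d\to\RR^k$ has $0$ as a regular value, and
$F^{-1}(0)$ is the product of the sets $\{f_{|S_j|}=0\}$. Take all
products of cycles, and all products of chains, with one factor from
each of the $k$ linked collections. The boundaries of the product
chains avoid $F^{-1}(0)$, and the intersection matrix is a tensor
product of invertible matrices. So we have a linked collection for
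$F^{-1}(0)$ of size at least $\alpha^kN^d\prod_j|S_j|!$.

Let $F'$ be a polynomial map which is $C^1$-close to $F$ on a compact
neighborhood of this collection. Then $F'\neq0$ on the boundaries of
the chains. By the implicit function theorem, a small homotopy pushes
the cycles into $F'^{-1}(0)$; it avoids these boundaries, so it
preserves the intersection numbers. By Lemma~\ref{grid}\,(2) this
applies to the rescaling at $u$ of $(P_{1,t},\dots,P_{k,t})$ for small
$t$. Once $t$ is fixed, it also applies to the rescaling of any
sufficiently close generic real tuple. As in Corollary~\ref{sum}, the
maps $x\mapsto t^{-u}x$ take the collections of different sites to
disjoint sets, and their union is a linked collection for the zero set
of this tuple.

There are $d!/(i_1!\cdots i_k!)$ types with $|S_j|=i_j$ for all $j$.
Therefore (\ref{lower}) and Lemma~\ref{grid}\,(1) give
$$
b_*(\RR Y)\ge(\alpha^k-o(1))\vol(\Delta)
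\sum_{\substack{(S_1,\dots,S_k)\\ \text{all }S_j\ne\emptyset}}\
\prod_{j=1}^k|S_j|!\,\lambda_j^{|S_j|}
=(\alpha^k-o(1))\,d!\vol(\Delta)\,s_d .
$$
Since $\alpha<1$ is arbitrary, Lemma~\ref{upper} and the Smith-Thom
inequality complete the proof.
\end{proof}

\begin{thebibliography}{Kh2}

\bibitem[AF]{AF} A. Andreotti and T. Frankel, \emph{The Lefschetz
theorem on hyperplane sections}, Ann. of Math. (2) \textbf{69} (1959),
713--717.

\bibitem[Arn]{Arn} C. Arnal, \emph{Patchworking real algebraic
hypersurfaces with asymptotically large Betti numbers},
arXiv:2010.13827.

\bibitem[Ber]{Ber} B. Bertrand, \emph{Asymptotically maximal families
of hypersurfaces in toric varieties}, Geom. Dedicata \textbf{118}
(2006), 49--70.

\bibitem[Bih]{Bih} F. Bihan, \emph{Asymptotiques de nombres de Betti
d'hypersurfaces projectives r\'eelles}, arXiv:math/0312259.

\bibitem[Dol]{Dol} A. Dold, \emph{Lectures on algebraic topology},
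Springer, 1972.

\bibitem[Ful]{Ful} W. Fulton, \emph{Introduction to toric varieties},
Ann. of Math. Studies, vol.~131, Princeton University Press, 1993.

\bibitem[IV]{IV} I. Itenberg and O. Viro, \emph{Asymptotically maximal
real algebraic hypersurfaces of projective space}, Proceedings of the
13th G\"okova Geometry-Topology Conference (2006), 91--105.

\bibitem[Kh1]{Kh1} A. Khovanskii, \emph{Newton polyhedra and toroidal
varieties}, Funct. Anal. Appl. \textbf{11} (1977), 289--296.

\bibitem[Kh2]{Kh2} A. Khovanskii, \emph{Newton polyhedra and the genus
of complete intersections}, Funct. Anal. Appl. \textbf{12} (1978),
38--46.

\bibitem[Oka]{Oka} M. Oka, \emph{On the topology of full non-degenerate
complete intersection variety}, Nagoya Math. J. \textbf{121} (1991),
137--148.

\bibitem[Stu]{Stu} B. Sturmfels, \emph{Viro's theorem for complete
intersections}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21}
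(1994), 377--386.

\bibitem[Vir]{Vir} O. Viro, \emph{Patchworking real algebraic
varieties}, arXiv:math/0611382.

\end{thebibliography}

\end{document}
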